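\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\bf\Large Embedded defect states of homogenized graphs\\\vspace{5pt}without symmetry protection}

\vspace{2ex}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{2ex}
\centerline{\parbox{0.9\textwidth}{
{\bf Abstract.}\
Cherednichenko and Shipman showed that a bound state in the continuum of a homogenized high-contrast bilayer graph persists on the graph of small period $\eps$, provided that the defect is smooth and does not couple the two wave channels. We remove both hypotheses. For arbitrary bounded local defects on the two layers, a real bound state of the effective medium is a limit of exact graph bound states at the same frequency if and only if it decays exponentially, which is automatic away from band edges. The defect needs a correction of uniform size $O(\eps^2)$, supported arbitrarily close to the original defect, and the states converge at the same rate. The order of the correction is optimal. When the channels are uncoupled, it suffices to change the defect strength by $O(\eps^2)$. When they are coupled, we show that small changes of strength and frequency cannot in general produce a bound state.
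}}

\vspace{3ex}
\hrule

\section{Introduction}

A local defect in a periodic medium sometimes traps a wave at a frequency at which the medium is transparent. Such a bound state in the continuum (BIC) exists only when its radiation cancels exactly, so it is not clear that a BIC of a homogenized model is shared by the structure that the model approximates. Cherednichenko and Shipman \cite{CS} answered this question for a high-contrast bilayer metric graph with the same smooth defect on both layers. Their defect preserves a decomposition into two channels, and the state is an ordinary gap state of one of them. An $O(\eps)$ operator estimate then transfers it to the graph of period $\eps$. In this paper we treat arbitrary bounded defects on the two layers. These couple the channels, and nothing protects the state from radiating.

\begin{theorem*}[Informal statement of Theorems \ref{thm:main} and \ref{thm:sharp} in \S\ref{sec:whatweprove}]
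Every exponentially decaying real defect state of the homogenized bilayer medium persists on the metric graph at exactly the same frequency, after a local correction of the defect of size $O(\eps^2)$. No symmetry, smoothness or simplicity is required. No other state is a limit of graph states at that frequency, and the order $\eps^2$ cannot be improved.
\end{theorem*}

Embedded eigenfunctions of unbounded support on periodic graphs are tied to reducibility of the Fermi surface \cite{KV}, and the bilayer mechanism is due to Shipman \cite{Sh}. It is noted in \cite{CS} that the two ambient layers may differ, as long as the defect preserves the channels. Once channels are coupled, an embedded eigenvalue is generically destroyed by perturbation \cite{AHS}. If the continuous spectrum has finite multiplicity, then under suitable hypotheses the perturbations that retain the eigenvalue form a manifold of finite codimension \cite{AHM,MP}. In our problem the multiplicity is infinite for $d\ge2$. The closest result of that kind is by Derks, Maad Sasane and Sandstede \cite{DMS}, for a simple eigenvalue of the planar bilaplacian with a radial potential. They work with a circle on which the eigenfunction does not vanish, and with possibly unbounded perturbations. Here the nodal set may meet every surface surrounding the defect, the perturbation is a discretization, and the correction is to be uniformly small.

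The first ingredient is a second-order comparison of the lattice and continuum operators. For the free Laplacian this order is known, and \cite{NT,CGJ} also treat point samples of continuous potentials. We handle bounded measurable defects by local averaging, as is customary for finite-difference schemes \cite{JS}, together with the Fourier interpolation of \cite{CS}. This already improves the rate in \cite{CS} to $O(\eps^2)$. For coupled channels it gives only an approximate state.

The second and main ingredient makes an approximate state exact. If $\cL v=r$, then $(\cL-r/v)v=0$. This division is familiar in the design of scatterers, where zeros of $v$ are avoided by positivity \cite{SS} or removed by perturbing a complex field \cite{Ramm}. Our fields are real and change sign. We therefore first change $v$ so that its residual becomes a small bounded multiple of $v$. As in Corvino's gluing method \cite{Cor}, we solve an underdetermined equation with compact support by proving an estimate for its adjoint. The estimate is a weighted lattice relative of the mean value inequality with exponent below one \cite{FS}.

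The third ingredient is a bound on the measure of the set where the continuum state is small. Such bounds follow from doubling inequalities, as in Garofalo and Lin \cite{GL}. We need one for each layer amplitude separately, and we obtain it from the coupling between the layers.

Section~\ref{sec:graph} describes the graph and its reduction to the lattice, and Section~\ref{sec:results} states the results. Section~\ref{sec:convergence} compares the two scales, Section~\ref{sec:correction} develops the correction procedure, and Section~\ref{sec:BIC} proves the theorems. Appendix~\ref{sec:calc} contains the edge calculations. The construction runs as follows.
\begin{itemize}
\item We discretize the continuum state so that it solves the lattice equation exactly away from the defect, with a residual of size $O(\eps^2)$ near the defect.
\item A generic perturbation bounds both layer amplitudes below by $\eps^{d+3}$ at all vertices near the defect.
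\item Finitely many compactly supported corrections of the state and the defect reduce the residual to a much higher power of $\eps$.
\item The remaining residual is removed by division.
\end{itemize}

\section{Bilayer metric graph and its discrete reduction}\label{sec:graph}

\subsection{The graph and its defects}

We use the graph of \cite{CS}. Fix $d\ge1$, $\ell>0$ and $\alpha_1,\alpha_2\in\RR$, and put $\Lambda=\eps\ZZ^d$. On an edge the operator is $f\mapsto-(\sigma f')'$, where $\sigma=\ell^2$ on stiff edges and $\sigma=(\eps\ell)^2$ on soft edges. A compound edge is a path of three stiff edges with a soft edge in parallel to the middle one, all four of length $\eps\ell$. A layer is obtained by joining nearest neighbors $x\sim y$ of $\Lambda$ by compound edges. Corresponding lattice vertices of two layers are joined by soft edges of length $2\eps\ell$.

Functions in the domain of the operator are continuous. The sum of the outgoing fluxes $\sigma f'$ is zero at the inner vertices of compound edges, and it equals $\eps(\alpha_\nu+w_\nu(x))f$ at the vertex $x\in\Lambda$ of layer $\nu\in\{1,2\}$. The \emph{graph defect} $w=(w_1,w_2)$ is real and finitely supported, and the operator is self-adjoint. The theorems of \cite{CS} concern $\alpha_1=\alpha_2$ and $w_1=w_2=\mu\Psi|_\Lambda$ with $\Psi$ smooth.

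\subsection{Reduction to the lattice}

Throughout, $k>0$ and $\sin 2k\ne0$. These are the positive frequencies at which the dispersive effective system of \cite{CS} is defined. For small $\eps$, restriction to the lattice vertices identifies the $L^2$ eigenfunctions of the graph at $k^2$ with the $\ell^2$ solutions $v=(v_1,v_2)$ of
\begin{equation}\label{Leps}
 L_\eps[w]v:=\bigl(-a_\eps\Delta_\eps-M_\eps+w\bigr)v=0 .
\end{equation}
Here $\Delta_\eps v(x)=\eps^{-2}\sum_{y\sim x}(v(y)-v(x))$, the pair $w$ acts as a diagonal matrix, and
\[
 M_\eps=\beta_\eps I+\gamma\begin{bmatrix}-\cos2k&1\\1&-\cos2k\end{bmatrix}-\begin{bmatrix}\alpha_1&0\\0&\alpha_2\end{bmatrix},
 \qquad \gamma=\frac{\ell k}{\sin2k}\ne0 .
\]
Appendix~\ref{sec:calc} derives \eqref{Leps} and shows that, locally uniformly in $k$,
\begin{equation}\label{expansions}
 a_\eps=a_0+a'\eps^2+O(\eps^4),\qquad \beta_\eps=\beta_0+\beta'\eps^2+O(\eps^4),\qquad \beta'>0,
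\end{equation}
with $a_0=\ell/3$ and $\beta_0=d\ell\,(3k^2+2k\tan(k/2))$.

Let $m_-(\eps)<m_+(\eps)$ be the eigenvalues of $M_\eps$, and put $m_\pm=m_\pm(0)$. The orthonormal eigenvectors $e_\pm$ do not depend on $\eps$, and none of their entries vanishes, since $\gamma\neq0$. The \emph{channel components} of $v$ are $v_\pm=e_\pm\cdot v$. The periodic operator $L_\eps[0]$ acts on them by
\[
 H_\pm=-a_\eps\Delta_\eps-m_\pm(\eps).
\]
If $m_+\ge0$, then \eqref{expansions} gives $0<m_+(\eps)<4da_\eps\eps^{-2}$ for small $\eps$. The periodic graph then has Bloch waves at all frequencies near $k$. A graph defect changes the resolvent by an operator of finite rank, so any eigenvalue at $k^2$ is embedded in the interior of a band.

\section{Homogenization results}\label{sec:results}

\subsection{The continuum limit}\label{sec:limit}

A \emph{defect} is a pair $W=(W_1,W_2)$ of real, bounded, measurable functions on $\RR^d$ with compact support. The effective system is
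\begin{equation}\label{L}
 L[W]u:=\bigl(-a_0\Delta-M_0+W\bigr)u=0 .
\end{equation}
For $\alpha_1=\alpha_2$ and $W_1=W_2=\mu\Psi$, this is the limit system of \cite{CS} multiplied by $\ell/3$. A \emph{bound state} is a nonzero real square-integrable solution of \eqref{L} or \eqref{Leps}. Bound states of \eqref{L} belong to $H^2\cap C^1$.

Outside $\supp W$ we have $(a_0\Delta+m_\pm)u_\pm=0$. Thus $u_\pm$ decays exponentially if $m_\pm<0$, and it has compact support if $m_\pm>0$, by Rellich's theorem. We call $k$ a \emph{band edge} if $m_+m_-=0$. If $m_\pm=0$ and $u$ decays exponentially, then expansion in spherical harmonics shows again that $u_\pm$ has compact support.

Lattice norms are $\|f\|_{p,E}^p=\eps^d\sum_{x\in E\cap\Lambda}|f(x)|^p$, with $E$ omitted if $E=\RR^d$, and $\langle\cdot,\cdot\rangle$ is the corresponding inner product. Continuous functions appearing in lattice expressions are restricted to $\Lambda$. As in \cite{CS}, $J:\ell^2(\Lambda)\to L^2(\RR^d)$ is the isometric interpolation by functions with Fourier support in $\eps^{-1}[-\pi,\pi]^d$. We discretize defects by the averages
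\[
 (TW)(x)=\int_{\RR^d}W(x+\eps y)\prod_{j=1}^d(1-|y_j|)_+\,dy,\qquad x\in\Lambda .
\]
If $W\in C^{1,1}$, then $\|TW-W\|_\infty\le C\eps^2$. We write $\tilde f$ for the extension of a lattice function that is constant on the cubes of side $\eps$ centered on $\Lambda$. Finally, $w_\eps\rightharpoonup W$ means that the $w_\eps$ are uniformly bounded, that they are supported in a fixed bounded set, and that $\tilde w_\eps\to W$ weakly-$*$ in $L^\infty$.

Constants $C,c>0$ are independent of $\eps$, and all estimates are for sufficiently small $\eps$.

\subsection{What we prove}\label{sec:whatweprove}

\begin{theorem}[Arbitrary local defects]\label{thm:main}
Let $W$ be a defect and let $0\ne u\in L^2(\RR^d;\RR^2)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $L[W]u=0$ and $u$ decays exponentially.
\item[(b)] For every bounded open set $\Omega\supset\supp W$ and all small $\eps$, there is a graph defect $w_\eps$ supported in $\Omega$ that has a bound state $v_\eps$ at frequency $k$, with
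\[
 \|w_\eps-TW\|_\infty+\|Jv_\eps-u\|_{L^2}\le C\eps^2 .
\]
\item[(c)] Along some sequence $\eps\to0$, there are graph defects $w_\eps\rightharpoonup W$ with bound states $v_\eps$ at frequency $k$ such that $Jv_\eps\to u$ in $L^2$.
\end{enumerate}
If $k$ is not a band edge, every bound state of \eqref{L} satisfies (a). If $m_+\ge0$, the eigenvalue $k^2$ in (b) is embedded in the continuous spectrum of the graph.
\end{theorem}

The theorem concerns one state at a time. The state may be any element of a multiple eigenspace, but we do not claim that a single $w_\eps$ retains the whole eigenspace.

In the setting of \cite[Theorem 2]{CS}, one can keep the profile of the defect and adjust only its strength. For smooth, rapidly decaying $u,u'$, put
\[
 Q(u,u')=\int_{\RR^d}\Bigl(a'\,\nabla u\cdot\nabla u'-\frac{a_0}{12}\sum_{j=1}^d\partial_j^2u\cdot\partial_j^2u'-\beta'\,u\cdot u'\Bigr)dx .
\]

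\begin{theorem}[Equal defects on the two layers]\label{thm:equal}
Let $m_-<0<m_+$, and let $\Psi$ be real, bounded, measurable and compactly supported. Suppose that the bound states for $W=\mu(\Psi,\Psi)$ span a space $\cE$ of dimension $n\ge1$. There is $c>0$ such that, for small $\eps$, the graph defect $\mu'(T\Psi,T\Psi)$ has a bound state at frequency $k$ for exactly $n$ values $\mu'\in(\mu-c,\mu+c)$, counted with multiplicity. These values and their bound states $v$ satisfy
\[
 |\mu'-\mu|\le C\eps^2,\qquad \dist_{L^2}(Jv,\cE)\le C\eps^2\|v\|_2 .
\]
If $\Psi\in C^{1,1}$, the same holds with point values in place of $T\Psi$. With point values, smooth $\Psi$ and $\cE=\RR u$,
\[
 \mu'=\mu-\eps^2\,\frac{Q(u,u)}{\int\Psi|u|^2}+o(\eps^2).
\]
\end{theorem}

The last theorem shows that the correction in Theorem~\ref{thm:main} cannot be made smaller in order, and that it cannot be replaced by a change of strength.

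\begin{theorem}[Sharpness]\label{thm:sharp}
Let $m_-<0<m_+$.
\begin{enumerate}
\item[(i)] There is a smooth defect $W$ with a bound state and the following property. Any graph defects $w_\eps$ that are supported in a fixed bounded set and have bound states at frequency $k$ satisfy $\|w_\eps-TW\|_\infty\ge c\eps^2$ and $\|w_\eps-W\|_\infty\ge c\eps^2$ for small $\eps$.
\item[(ii)] Let $d\ge2$. There are a smooth defect $W$ with a bound state and a number $c>0$ with the following property. If $\eps<c$ and $w_\nu(x)=\mu_\nu(x)W_\nu(x)$ with $|\mu_\nu(x)-1|<c$ for all $x\in\Lambda$ and $\nu=1,2$, then the graph has no bound state at any frequency in $(k-c,k+c)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The decay condition in (a) does exclude some states. Let $d\ge2$ and choose $\alpha_1,\alpha_2$ so that $m_-=0$. Let $F(r)>0$ be smooth, constant near $0$, and equal to $r^{-d-2}$ for $r\ge1$. Then $x_1x_2F(|x|)e_-$ is a bound state for the defect $W_1=W_2=a_0(F''+(d+3)F'/r)/F$. By Theorem~\ref{thm:main} it is not a limit of graph states at frequency $k$.
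\end{remark}

\section{Convergence of operators and states}\label{sec:convergence}

\subsection{Second-order consistency}

Put $P=J^*$. Then $JP$ is the Fourier cutoff to $\eps^{-1}[-\pi,\pi]^d$, so
\begin{equation}\label{cutoff}
 \|JPu-u\|_{L^2}\le C\eps^2\|u\|_{H^2}.
\end{equation}
On this cube, the symbol $p_\eps$ of $-\Delta_\eps$ satisfies $4\pi^{-2}|\xi|^2\le p_\eps\le|\xi|^2$ and $|\xi|^2-p_\eps\le\eps^2|\xi|^4/12$. In particular, $\|J\varphi\|_{H^2}$ is comparable to $\|(1-\Delta_\eps)\varphi\|_2$.

Let $F^*(x)=\sup_{|y-x|_\infty\le\eps}|F(y)|$. If $F$ has Fourier support in $\eps^{-1}[-2\pi,2\pi]^d$, then $F=F*\eps^{-d}\psi(\cdot/\eps)$ for a fixed Schwartz function $\psi$. This gives the Plancherel--P\'olya inequality
\begin{equation}\label{PP}
 \|F^*\|_p\le C\|F\|_{L^p},\qquad p=1,2.
\end{equation}
Applied to $\nabla J\varphi$, it yields
\begin{equation}\label{pc}
 \|\tilde\varphi-J\varphi\|_{L^2}\le C\eps\|(1-\Delta_\eps)\varphi\|_2 .
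\end{equation}

\begin{lemma}\label{lem:consistency}
Let $W$ be a defect. For all $u\in H^2$,
\[
 \|Tu-Pu\|_2+\bigl\|(1-\Delta_\eps)^{-1}\bigl(L_\eps[TW]Pu-PL[W]u\bigr)\bigr\|_2\le C\eps^2\|u\|_{H^2}.
\]
\end{lemma}

\begin{proof}
Let $U=JPu$, so that $U=Pu$ on $\Lambda$. The kernel of $T$ is even and has integral one, so $|TU-U|\le C\eps^2(D^2U)^*$ on $\Lambda$. Since $T:L^2\to\ell^2$ is a contraction, \eqref{cutoff} and \eqref{PP} bound the first term.

For the second term we must show that
\[
 |\langle L_\eps[TW]Pu-PL[W]u,\varphi\rangle|\le C\eps^2\|u\|_{H^2}\|\Phi\|_{H^2},\qquad \Phi=J\varphi .
\]
The constant-coefficient parts obey this bound, because their symbols differ by at most $C\eps^2(1+|\xi|^2)^2$. Put $F=U_\nu\Phi_\nu$, and let $\Pi F$ be the multilinear interpolant of $F|_\Lambda$. By the definition of $T$, the defect on layer $\nu$ contributes
\[
 \int W_\nu\,(\Pi F-F)+\int W_\nu\,(U_\nu-u_\nu)\Phi_\nu .
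\]
The last integral is controlled by \eqref{cutoff}. Since $\Pi$ reproduces affine functions, \eqref{PP} gives
\[
 \|\Pi F-F\|_{L^1}\le C\eps^2\|(D^2F)^*\|_1\le C\eps^2\|D^2F\|_{L^1}\le C\eps^2\|u\|_{H^2}\|\Phi\|_{H^2}.\qedhere
\]
\end{proof}

For a bound state $u$, define
\[
 E_\eps u=Pu-a_\eps^{-1}(1-\Delta_\eps)^{-1}L_\eps[TW]Pu .
\]
Write $L_\eps[TW]=a_\eps(1-\Delta_\eps)+V$, where $V$ is uniformly bounded. Then $L_\eps[TW]E_\eps u=V(E_\eps u-Pu)$, and Lemma~\ref{lem:consistency} gives
\begin{equation}\label{quasi}
 \|E_\eps u-Pu\|_2+\|L_\eps[TW]E_\eps u\|_2\le C\eps^2\|u\|_{H^2}.
\end{equation}

\begin{remark}
The $O(\eps)$ operator estimate of \cite[Theorem 5]{CS} also improves. For $m_-<0$ and compactly supported $\Psi\in C^{1,1}$,
\[
 \bigl\|J\Psi H_-^{-1}P-\Psi(-a_0\Delta-m_-)^{-1}\bigr\|_{L^2\to L^2}\le C\eps^2 .
\]
Indeed, let $\|f\|_{L^2}=1$ and $U=JH_-^{-1}Pf$. By the symbol bounds, $U$ is bounded in $H^2$ and is within $C\eps^2$ of $(-a_0\Delta-m_-)^{-1}f$ in $L^2$. Taylor's formula and \eqref{PP} give $\|\Psi U-T(\Psi U)\|_2\le C\eps^2$. Now apply Lemma~\ref{lem:consistency} and \eqref{cutoff} to $\Psi U$.
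\end{remark}

\subsection{Compactness of graph states}

Let $\nabla_\eps$ be the forward difference gradient, and put $D\eta(x)=\eps^{-1}\max_{y\sim x}|\eta(x)-\eta(y)|$. For bounded real $\eta$ and real $\varphi\in\ell^2$, summation by parts gives
\begin{equation}\label{IMS}
\begin{aligned}
 \|\nabla_\eps(\eta\varphi)\|_2^2
 &=\langle-\Delta_\eps\varphi,\eta^2\varphi\rangle+\eps^{d-2}\!\!\sum_{\{x,y\}:\,x\sim y}\!\!(\eta(x)-\eta(y))^2\varphi(x)\cdot\varphi(y)\\
 &\le\langle-\Delta_\eps\varphi,\eta^2\varphi\rangle+d\,\|(D\eta)\varphi\|_2^2 .
\end{aligned}
\end{equation}

We also use the discrete Rellich theorem of Isozaki and Morioka \cite[Theorem 1.1]{IM}: if $0<\lambda<4d\eps^{-2}$, $f\in\ell^2(\Lambda)$, and $(\Delta_\eps+\lambda)f$ has finite support, then so does $f$. It is stated there for $d\ge2$ and is elementary for $d=1$. If $x\in\supp f$ maximizes $|x|_\infty$, then $(\Delta_\eps+\lambda)f$ is nonzero at a neighbor $y$ of $x$ with $|y|_\infty=|x|_\infty+\eps$. Therefore, for $R\in\eps\ZZ$,
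\begin{equation}\label{Rellich}
 (\Delta_\eps+\lambda)f=0\ \text{ for }|x|_\infty>R\quad\Longrightarrow\quad f=0\ \text{ for }|x|_\infty\ge R .
\end{equation}

\begin{lemma}\label{lem:compact}
Along a sequence $\eps\to0$, let $w_\eps\rightharpoonup W$ have bound states $v_\eps$ at frequencies $k_\eps$, with $\|v_\eps\|_2=1$. Suppose that $k_\eps=k$, or that $k_\eps\to k$ and $k$ is not a band edge. Then, along a subsequence, $Jv_\eps$ and $\tilde v_\eps$ converge in $L^2$ to an exponentially decaying bound state of $L[W]$.
\end{lemma}

\begin{proof}
The equation bounds $\|\Delta_\eps v_\eps\|_2$. Hence $Jv_\eps$ is bounded in $H^2$, and it is within $C\eps$ of $\tilde v_\eps$ by \eqref{pc}. We check that no mass escapes to infinity.

If $m_\pm\ge0$, then $m_\pm(\eps)$ is positive and bounded at frequency $k_\eps$. At a band edge this uses $\beta'>0$. By \eqref{Rellich}, $v_{\eps,\pm}$ is then supported in a fixed cube. If $m_\pm<0$, apply \eqref{IMS} with $\eta=0$ on $\{|x|\le R\}$, $\eta=1$ on $\{|x|\ge2R\}$ and $D\eta\le C/R$. For large $R$ this gives $\|\eta v_{\eps,\pm}\|_2\le C/R$.

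A subsequence therefore converges in $L^2$ to some $u$ of norm one. Testing \eqref{Leps} with $C_c^\infty$ functions gives $L[W]u=0$. Each channel component of $u$ either has compact support or has $m_\pm<0$, so $u$ decays exponentially.
\end{proof}

\section{Correction of approximate states}\label{sec:correction}

In \S\ref{sec:linear} and \S\ref{sec:nonlinear} we fix bounded open sets $\Omega_0\Subset\Omega$ and positive numbers $A,N,q$. We consider an operator
\[
 \cL=-a\Delta_\eps+V(x),\qquad A^{-1}\le a\le A,\qquad |V(x)|\le A,
\]
with $V(x)$ a real symmetric matrix, and a function $v:\Lambda\to\RR^2$ such that $\omega=\min(|v_1|,|v_2|)$ satisfies
\begin{equation}\label{weight}
 \omega\ge\eps^N\ \text{ on }\Omega\cap\Lambda,\qquad \eps^d\sum_{x\in\Omega\cap\Lambda}\omega(x)^{-q}\le A .
\end{equation}
Constants, and the smallness required of $\eps$, depend only on $d,\Omega_0,\Omega,A,N,q$.

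\subsection{The linearized problem}\label{sec:linear}

\begin{lemma}\label{lem:local}
For every $r\in\ell^2$ there is a finitely supported $z$ with $\cL z=r$ on $\Omega$ and $\|z\|_2\le C\|r\|_2$. The same holds for scalar operators.
\end{lemma}

\begin{proof}
Let $\varphi$ be supported in $\Omega$, and let $\psi=e^{\tau x_1}\varphi$ with $\tau>0$. We have
\[
 e^{\tau x_1}\Delta_\eps\varphi=S\psi-2\eps^{-1}\sinh(\tau\eps)\,\partial^c\psi ,
\]
where $S$ has a real Fourier symbol and the central difference quotient $\partial^c$ in $x_1$ has an imaginary one. Summing along lines gives $\|\psi\|_2\le C\|\partial^c\psi\|_2$. Hence $\|e^{\tau x_1}\Delta_\eps\varphi\|_2\ge c\tau\|\psi\|_2$, with $c$ independent of $\tau$. Fixing $\tau$ large enough to absorb $V$, we obtain $\|\varphi\|_2\le C\|\cL\varphi\|_2$. Take $z$ to represent the functional $\cL\varphi\mapsto\langle r,\varphi\rangle$ on the finite-dimensional space of all such $\cL\varphi$.
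\end{proof}

The next lemma is the key step. Its bound on $\delta$ is uniform, although $v$ may be as small as $\eps^N$.

\begin{lemma}\label{lem:linear}
For every $r$ supported in $\Omega_0$, there are $h$ and a real diagonal $\delta=(\delta_1,\delta_2)$, both supported in $\Omega$, such that
\[
 \cL h+\delta v=r\ \text{ on }\Lambda,\qquad \|h\|_2+\|\delta\|_\infty\le C\|r\|_2 .
\]
\end{lemma}

\begin{proof}
Let $s=2+2/d$. The Sobolev inequality for multilinear interpolants gives $\|f\|_s\le C(\|f\|_2+\|\nabla_\eps f\|_2)$. Define $\theta\in(0,1)$ and choose an integer $n$ by
\[
 \frac12=\frac{1-\theta}{s}+\theta+\frac\theta q,\qquad n\ge\max\Bigl(\frac1\theta,\ N+\frac d2+1\Bigr).
\]
Take $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on $\Omega_0$, and put $\eta=\chi^n$. For finitely supported $\varphi:\Lambda\to\RR^2$, set
\[
 X=\|\eta\varphi\|_2+\|\nabla_\eps(\eta\varphi)\|_2,\qquad Y=\|v_1\varphi_1\|_{1,\Omega}+\|v_2\varphi_2\|_{1,\Omega}\ \ge\ \|\omega\varphi\|_{1,\Omega}.
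\]
The function $D\eta$ is supported in $\Omega$ and is at most $C(\chi^{n-1}+\eps^{n-1})$. Thus \eqref{IMS} gives
\[
 X\le C\bigl(\|\eta\cL\varphi\|_2+\|\chi^{n-1}\varphi\|_2+\eps^{n-1}\|\varphi\|_{2,\Omega}\bigr).
\]
The last term in parentheses is at most $Y$, because $\|\varphi\|_{2,\Omega}\le\eps^{-d/2}\|\varphi\|_{1,\Omega}\le\eps^{-N-d/2}Y$. Since $n-1\ge n(1-\theta)$, we have
\[
 \chi^{n-1}|\varphi|\le|\eta\varphi|^{1-\theta}\,|\omega\varphi|^\theta\,\omega^{-\theta}\quad\text{on }\Omega .
\]
H\"older's inequality with exponents $s/(1-\theta)$, $1/\theta$ and $q/\theta$, together with \eqref{weight}, gives $\|\chi^{n-1}\varphi\|_2\le CX^{1-\theta}Y^\theta$. By Young's inequality,
\begin{equation}\label{observability}
 \|\varphi\|_{2,\Omega_0}\le X\le C\bigl(\|\eta\cL\varphi\|_2+Y\bigr).
\end{equation}

It follows that $(\eta\cL\varphi,\,v_1\varphi_1,\,v_2\varphi_2)|_\Omega\mapsto\langle r,\varphi\rangle$ is a well-defined functional of norm at most $C\|r\|_2$ on a subspace of $\ell^2\oplus\ell^1\oplus\ell^1$. By the Hahn--Banach theorem there are $g$ and $\delta$, supported in $\Omega$, with $\|g\|_2+\|\delta\|_\infty\le C\|r\|_2$ and
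\[
 \langle r,\varphi\rangle=\langle g,\eta\cL\varphi\rangle+\langle\delta v,\varphi\rangle\quad\text{for all }\varphi .
\]
Take $h=\eta g$.
\end{proof}

\subsection{Exact solutions}\label{sec:nonlinear}

Lemma~\ref{lem:linear} enlarges supports, so we apply it only finitely many times and finish by division.

\begin{proposition}\label{prop:glue}
Suppose that $v$ satisfies \eqref{weight}, that $\cL v$ is supported in $\Omega_0$, and that $\|\cL v\|_2\le A\eps^2$. Then there are $h$ and a real diagonal $\delta$, both supported in $\Omega$, such that
\[
 (\cL+\delta)(v+h)=0\ \text{ on }\Lambda,\qquad\|h\|_2+\|\delta\|_\infty\le C\eps^2 .
\]
\end{proposition}

\begin{proof}
Fix an integer $n$ with $2n\ge N+2+d/2$, and open sets $\Omega_0\Subset\Omega_1\Subset\dots\Subset\Omega_n\Subset\Omega$. For $0\le j\le n$ we construct $h^j$ and $\delta^j$ such that they and $r^j=(\cL+\delta^j)(v+h^j)$ are supported in $\Omega_j$, and
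\[
 \|h^j\|_2+\|\delta^j\|_\infty\le C\eps^2,\qquad\|r^j\|_2\le C\eps^{2j+2}.
\]
Start with $h^0=0$ and $\delta^0=0$. Given step $j<n$, apply Lemma~\ref{lem:linear} to the pair $\Omega_j\Subset\Omega_{j+1}$ and solve $\cL\hat h+\hat\delta v=-r^j$. Put $h^{j+1}=h^j+\hat h$ and $\delta^{j+1}=\delta^j+\hat\delta$. Then
\[
 r^{j+1}=\hat\delta\,h^j+\delta^{j+1}\hat h ,
\]
so $\|r^{j+1}\|_2\le C\eps^2\|r^j\|_2$, as required.

Lemma~\ref{lem:local}, applied to $\cL+\delta^n$, gives $z$ with $(\cL+\delta^n)z=-r^n$ on $\Omega$ and $\|z\|_2\le C\eps^{2n+2}$. Hence $\|z\|_\infty\le\eps^{-d/2}\|z\|_2\le C\eps^{N+4}$. Choose $\chi\in C_c^\infty(\Omega)$ equal to one near $\overline{\Omega}_n$, and put $h=h^n+\chi z$. The residual
\[
 \varrho=(\cL+\delta^n)(v+h)=-a[\Delta_\eps,\chi]z
\]
is supported in $\Omega\setminus\Omega_n$, and $\|\varrho\|_\infty\le C\eps^{N+2}$. On that set $h^n=0$, so $|v_\nu+h_\nu|\ge\eps^N/2$. Define $\delta_\nu=-\varrho_\nu/(v_\nu+h_\nu)$ there, and $\delta=\delta^n$ elsewhere.
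\end{proof}

\subsection{Small values of the layer amplitudes}

The second condition in \eqref{weight} will come from the following property of continuum states.

\begin{lemma}\label{lem:nodal}
A bound state $u$ of \eqref{L} does not vanish identically on any ball. Moreover, for every bounded measurable set $G$ there is $p\in(0,1]$ such that
\[
 \bigl|\{x\in G:|u_\nu(x)|<s\}\bigr|\le Cs^p\qquad(s>0,\ \nu=1,2).
\]
\end{lemma}

\begin{proof}
We treat $\nu=1$; the other case is the same. We use the classical Carleman inequality
\begin{equation}\label{Carleman}
 \bigl\||y|^{-\tau}f\bigr\|_{L^2}\le4\bigl\||y|^{2-\tau}\Delta f\bigr\|_{L^2},\qquad\lambda:=\tau-\tfrac d2\in\tfrac12+\ZZ,
\end{equation}
for $f\in H^2$ with compact support in $\RR^d\setminus\{0\}$. To verify it, put $t=\log|y|$. On spherical harmonics of degree $j$, the operator $e^{-\lambda t}|y|^2\Delta\, e^{\lambda t}$ equals $(\partial_t+\lambda-j)(\partial_t+\lambda+j+d-2)$, whose symbol has modulus at least $1/4$.

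\emph{Rescaling.} For $0<\rho\le1$, let
\[
 U(y)=\bigl(u_1(x+\rho y),\ \rho^2u_2(x+\rho y)\bigr),\qquad\cN(x,\rho)=\|U_1\|_{L^2(B_1)}+\|U_2\|_{L^2(B_1)},
\]
where $B_R=\{|y|<R\}$. There are uniformly bounded functions $g_1,g_2$ with
\begin{equation}\label{scaled}
 a_0\Delta U_1=\rho^2g_1U_1-\gamma U_2,\qquad a_0\Delta U_2=\rho^2g_2U_2-\gamma\rho^4U_1 .
\end{equation}
Interior elliptic estimates give $\|U\|_{C^1(\overline{B}_2)}\le C\cN(x,3\rho)$ for $\rho\le1/3$.

\emph{Doubling.} Let $R<1$ and $\rho\le R/8$. Let $\chi$ be a standard cutoff, equal to one on $\{2\rho\le|y|\le R\}$ and supported in $\{\rho\le|y|\le2R\}$. Put $u^x=u(x+\cdot)$ and
\[
 X=\bigl\||y|^{-\tau}\chi u^x_1\bigr\|_{L^2},\qquad Y=\bigl\||y|^{2-\tau}\chi u^x_2\bigr\|_{L^2}.
\]
Apply \eqref{Carleman} to $\chi u_1^x$ with $\tau>0$, and to $\chi u_2^x$ with $\tau-2$. Since $|\Delta u|\le C|u|$,
\begin{align*}
 X&\le C(R^2X+Y)+4\bigl\||y|^{2-\tau}[\Delta,\chi]u^x_1\bigr\|_{L^2},\\
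 Y&\le C(R^4X+R^2Y)+4\bigl\||y|^{4-\tau}[\Delta,\chi]u^x_2\bigr\|_{L^2}.
\end{align*}
Fix $R$ small, independently of $x$ and $\tau$, and substitute the second inequality into the first. Estimating the commutators on the inner and outer annuli, we obtain
\begin{equation}\label{twoannuli}
 X+Y\le C_\tau\,\rho^{d/2-\tau}\cN(x,3\rho)+CR^{-\tau},
\end{equation}
with $C$ independent of $\tau$. If $u$ vanishes near $x$, then letting $\tau\to\infty$ shows that $u$ vanishes on $x+B_R$. Repeating this gives $u=0$, which proves the first assertion.

Now let $x$ range over a fixed closed cube containing $G$. By the first assertion and compactness, the $L^2$ norm of $u^x$ on $\{R/4<|y|<R/2\}$ is bounded below. Thus $X+Y\ge c(R/2)^{-\tau}$, and for a fixed large $\tau$ the last term in \eqref{twoannuli} can be absorbed. Restricting $X$ and $Y$ to $\{3\rho<|y|<6\rho\}$ then gives $\cN(x,6\rho)\le C\cN(x,3\rho)$. Consequently, for some $m>0$ and all small $\rho$,
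\[
 \cN(x,\rho)\ge c\rho^m,\qquad\|U\|_{C^1(\overline{B}_1)}\le C\cN(x,\rho).
\]

\emph{The first component.} We claim that $\sup_{B_1}|U_1|\ge c\,\cN(x,\rho)$. Otherwise there is a sequence of normalized functions $U/\cN$, bounded in $C^1$, whose first components tend uniformly to zero. By \eqref{scaled} and $\gamma\ne0$, the second components tend to zero as distributions, and hence uniformly. This contradicts the normalization.

By the claim and the $C^1$ bound, $x+B_\rho$ contains a ball of radius $c\rho$ on which $|u_1|\ge c\rho^m$. So there is an integer $n\ge2$ with the following property: if a cube of small side $\rho$ is divided into $n^d$ equal cubes, then $|u_1|\ge c\rho^m$ on one of them. Remove that cube and repeat in the others. After $j$ generations the remaining set has measure at most $C(1-n^{-d})^j$, and $|u_1|\ge cn^{-jm}$ on the removed set. This proves the lemma.
\end{proof}

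\section{Spectrally embedded defect states}\label{sec:BIC}

\subsection{Construction for arbitrary defects}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last two assertions were explained in \S\ref{sec:graph} and \S\ref{sec:limit}. Since $TW\rightharpoonup W$, (b) implies (c). Lemma~\ref{lem:compact} shows that (c) implies (a).

Assume (a). Then $m_-<0$, since otherwise $u$ would have compact support, contrary to Lemma~\ref{lem:nodal}. Choose an open set $\Omega_0$ with $\supp W\subset\Omega_0\Subset\Omega$, and put $\cL=L_\eps[TW]$.

\emph{Step 1: localizing the residual.} We construct $v^\circ\in\ell^2$ with
\begin{equation}\label{localquasi}
 \|v^\circ-Pu\|_2+\|\cL v^\circ\|_2\le C\eps^2,\qquad\supp\cL v^\circ\subset\Omega_0 .
\end{equation}
Let $r=\cL E_\eps u$, which is $O(\eps^2)$ by \eqref{quasi}, and let $z_-=H_-^{-1}r_-$. If $m_+<0$, put $z_+=H_+^{-1}r_+$, $z=z_+e_++z_-e_-$ and $v^\circ=E_\eps u-z$. Then $\cL v^\circ=-(TW)z$, and \eqref{localquasi} holds.

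Suppose that $m_+\ge0$. Then $K=\supp W\cup\supp u_+$ is compact. Since $u_+$ is analytic outside $\supp W$, we have $\partial K\subset\supp W$. Write $K_t$ for the open $t$-neighborhood of $K$, and fix $t$ so small that $G=K_{4t}\setminus\overline{K}_t$ lies in $\Omega_0$. By Lemma~\ref{lem:local}, there is $z_+$ with $H_+z_+=r_+$ on $K_{4t}$ and $\|z_+\|_2\le C\eps^2$. Define $z$ as before, choose $\chi\in C_c^\infty(K_{3t})$ equal to one on $K_{2t}$, and put
\[
 f=E_\eps u-z,\qquad v^\circ=f_-e_-+\chi f_+e_+ .
\]
Outside $\supp TW$ we have $H_+f_+=r_+-H_+z_+$, which vanishes on $K_{4t}$. Therefore
\[
 \cL v^\circ=-(TW)z-a_\eps\bigl([\Delta_\eps,\chi]f_+\bigr)e_+ ,
\]
and this is supported in $\Omega_0$.

By \eqref{quasi} and Lemma~\ref{lem:consistency}, $\|f-Tu\|_2\le C\eps^2$. Since $Tu_+=0$ outside $K_t$, the norm of $f_+$ there is $O(\eps^2)$. This bounds $v^\circ-Pu$. Also $H_+f_+=0$ on $G$. Taking $\eta\in C_c^\infty(G)$ equal to one near $\supp\nabla\chi$, we get from \eqref{IMS}
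\[
 \|[\Delta_\eps,\chi]f_+\|_2\le C\bigl(\|\eta f_+\|_2+\|\nabla_\eps(\eta f_+)\|_2\bigr)\le C\|f_+\|_{2,G}\le C\eps^2 .
\]
This proves \eqref{localquasi}.

\emph{Step 2: avoiding zeros at the vertices.} Take $0\le\zeta\in C_c^\infty(\Omega_0)$ with $\zeta\ne0$, and let
\[
 g=(-a_0\Delta-m_-)^{-1}\zeta,\qquad g_\eps=H_-^{-1}\zeta .
\]
Then $g$ is a positive Schwartz function and $\|g_\eps\|_2\le C$. Taylor's formula gives $\|H_-(g_\eps-g)\|_\infty\le C\eps^2$, so $\|g_\eps-g\|_\infty\le C\eps^2$ by the maximum principle. In particular $g_\eps\ge c$ on $\Omega$.

For every $\lambda\in[0,\eps^2]$, the function $v=v^\circ+\lambda g_\eps e_-$ satisfies \eqref{localquasi}. Both entries of $e_-$ are nonzero. So for each $x\in\Omega\cap\Lambda$ and each $\nu$, the set of $\lambda$ with $|v_\nu(x)|<\eps^{d+3}$ has length at most $C\eps^{d+3}$. These sets have total length at most $C\eps^3<\eps^2$. We can therefore choose $\lambda$ so that $\omega=\min(|v_1|,|v_2|)\ge\eps^N$ on $\Omega$, with $N=d+3$.

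\emph{Step 3: the negative moment.} By \eqref{localquasi}, $\|(1-\Delta_\eps)v\|_2\le C$. Hence $\|\tilde v-u\|_{L^2}\le C\eps$, by \eqref{cutoff} and \eqref{pc}. Lemma~\ref{lem:nodal}, on a neighborhood of $\overline\Omega$, and Chebyshev's inequality give
\[
 F(s):=\eps^d\,\#\{x\in\Omega\cap\Lambda:\omega(x)<s\}\le Cs^p+C\eps^2s^{-2}.
\]
For $\eps^{1/2}\le s\le1$, this is at most $Cs^p$. For $\eps^N\le s\le\eps^{1/2}$, monotonicity gives $F(s)\le C\eps^{p/2}\le Cs^{p/(2N)}$. For $s\le\eps^N$ we have $F(s)=0$. Thus $F(s)\le Cs^{p/(2N)}$ on $(0,1]$, and \eqref{weight} holds with $q=p/(4N)$ and a constant $A$ independent of $\eps$.

Proposition~\ref{prop:glue} now applies, and $w_\eps=TW+\delta$ and $v_\eps=v+h$ satisfy (b).
\end{proof}

\subsection{Equal defects on the two layers}

We first record a necessary condition. Let $m_-<0<m_+$, let $W$ be smooth, and let $u'$ be a bound state of $L[W]$. Then $u'$ is a Schwartz function, and Taylor's formula and \eqref{expansions} give
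\[
 L_\eps[W]u'=\eps^2\Bigl(-a'\Delta-\frac{a_0}{12}\sum_j\partial_j^4-\beta'\Bigr)u'+O(\eps^4)\quad\text{in }\ell^2 .
\]
If $L_\eps[w_\eps]v_\eps=0$ and $\tilde v_\eps$ tends in $L^2$ to a bound state $u$ of $L[W]$, then pairing with $v_\eps$ yields
\begin{equation}\label{necessary}
 \langle(w_\eps-W)v_\eps,u'\rangle=-\eps^2Q(u,u')+o(\eps^2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
The channels decouple. The $+$ component of a bound state is a compactly supported solution of a scalar equation, so it vanishes. In the continuum this follows from Lemma~\ref{lem:nodal}, and on the lattice from the argument preceding \eqref{Rellich}. Note that $\mu\ne0$, and that $\mu\int\Psi|u|^2<0$ for $0\neq u\in\cE$.

As in \cite{CS}, we use a Birman--Schwinger operator. A strength $\mu'$ admits a bound state $fe_-$ exactly when $H_-^{1/2}f$ is an eigenvector, with eigenvalue $-1/\mu'$, of the self-adjoint finite-rank operator
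\[
 S_\eps=H_-^{-1/2}(T\Psi)H_-^{-1/2}.
\]
By \eqref{quasi}, the space $\cE_\eps=\{H_-^{1/2}(E_\eps u)_-:u\in\cE\}$ has dimension $n$, and $\|(S_\eps+1/\mu)g\|_2\le C\eps^2\|g\|_2$ for $g\in\cE_\eps$. Hence $S_\eps$ has at least $n$ eigenvalues within $C\eps^2$ of $-1/\mu$.

Suppose that, along a sequence $\eps\to0$, there were $n+1$ eigenvalues $-1/\mu_i$ tending to $-1/\mu$. Choose the corresponding $f_i$ so that
\[
 \langle H_-f_i,f_j\rangle=-\mu_i\langle(T\Psi)f_i,f_j\rangle=\delta_{ij}.
\]
Their norms are bounded above and below. Lemma~\ref{lem:compact} gives $n+1$ limits $u^{(i)}\in\cE$ with $-\mu\int\Psi\,u^{(i)}\cdot u^{(j)}=\delta_{ij}$, which is impossible.

Thus the rest of the spectrum stays a fixed distance from $-1/\mu$. By the spectral theorem, the angle between $\cE_\eps$ and the $n$-dimensional spectral subspace is $O(\eps^2)$. An eigenvector satisfies $\|H_-^{1/2}f\|_2\le C\|f\|_2$, so applying $H_-^{-1/2}$ and using \eqref{quasi} and \eqref{cutoff} gives the estimate for the states.

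For $\Psi\in C^{1,1}$, point values change the residual in \eqref{quasi} by $O(\eps^2)$, and the proof is the same. The expansion of $\mu'$ is \eqref{necessary} with $u'=u$.
\end{proof}

\begin{remark}
If $n>1$, a change of strength cannot in general select a prescribed $u\in\cE$. The convergence of states in \cite[Theorems 1 and 2]{CS} should then be understood as convergence to the eigenspace. For example, let $d=2$, let $\Psi$ be smooth and radial, and choose $\mu$ so that there are bound states
\[
 u=F(r)(\cos2\vartheta+\sin2\vartheta)e_-,\qquad u'=F(r)(\cos2\vartheta-\sin2\vartheta)e_- .
\]
Suppose that states for $\mu(\eps)\Psi|_\Lambda$ converged to $u$, with $\mu(\eps)\to\mu$. Then \eqref{necessary}, tested with $u$, would give $\mu(\eps)-\mu=O(\eps^2)$. Tested with $u'$, it would give $Q(u,u')=0$, because $\int\Psi\,u\cdot u'=0$. But $\hat u\cdot\overline{\hat u'}$ is $\cos4\vartheta$ times a nonzero nonnegative radial function, and $\xi_1^4+\xi_2^4=|\xi|^4(3+\cos4\vartheta)/4$. Hence $Q(u,u')<0$. Theorem~\ref{thm:main} does realize this $u$.
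\end{remark}

\subsection{Sharpness}

Let $m_-<0<m_+$. Fix a nonzero $\zeta\ge0$ in $C_c^\infty((-\frac12,\frac12)^d)$, and let $f_0=(-a_0\Delta-m_-)^{-1}\zeta$. Suppose that $f>0$ is smooth and equals $f_0$ outside a bounded set. Then $fe_-$ is a bound state for the defect with both entries equal to
\[
 W^f=m_-+a_0\,\Delta f/f .
\]
It is the only one up to a factor. Indeed, the $+$ component vanishes as above, and a positive eigenfunction of a scalar Schr\"odinger operator is its simple ground state.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Let $u=fe_-$ and $W=(W^f,W^f)$. Note that $TW=W+\frac{\eps^2}{12}\Delta W+O(\eps^4)$. Suppose that $w_\eps-W$ or $w_\eps-TW$ is uniformly $o(\eps^2)$ along a sequence. By Lemma~\ref{lem:compact}, suitably scaled bound states converge to $u$ along a subsequence. By \eqref{necessary}, one of the numbers
\[
 Q_1=Q(u,u),\qquad Q_2=Q(u,u)+\frac1{12}\int(\Delta W^f)f^2
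\]
then vanishes. It remains to choose $f$ so that neither does.

Let $f=f_0e^{tb}$ with $b=\chi\cos(\tau x_1)$ and $0\ne\chi\in C_c^\infty$. Then
\[
 W^f=W^{f_0}+a_0t\,(\Delta b+2\nabla\log f_0\cdot\nabla b)+a_0t^2|\nabla b|^2,
\]
and $Q_1,Q_2$ are analytic in $t$. Put $\kappa=\frac12\int f_0^2\chi^2$. As $\tau\to\infty$, the coefficient of $t^2$ is $\kappa\tau^4+O(\tau^3)$ in $\sum_j\int(\partial_j^2f)^2$, and it is $2a_0\kappa\tau^4+O(\tau^3)$ in $\int(\Delta W^f)f^2$. The other terms of $Q$ contribute $O(\tau^2)$. The coefficients of $t^2$ in $Q_1$ and $Q_2$ are therefore $\mp a_0\kappa\tau^4/12+O(\tau^3)$. For large $\tau$ neither function vanishes identically, so both are nonzero for some $t$.
\end{proof}

The obstruction in part (ii) is a lattice counterpart of the principle that corners scatter \cite{BPS}. A defect may vanish to infinite order at a corner, but its restriction to the lattice still has a corner.

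\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Let $b(x)=\prod_j\exp(-1/(1-x_j^2))$ on $(-1,1)^d$, and $b=0$ elsewhere. For small $t\ge0$, each entry $u_\nu$ of $u=f_0e_-+tb\,e_+$ has the sign of $e_{-,\nu}$ everywhere. So $u$ is a bound state for the smooth defect
\[
 W^t_\nu=\frac{-\zeta\,e_{-,\nu}+t\,(a_0\Delta b+m_+b)\,e_{+,\nu}}{u_\nu},
\]
which vanishes outside $(-1,1)^d$. At the points of this cube near $(1,\dots,1)$ we have $\zeta=0$ and $a_0\Delta b+m_+b>0$, because $\Delta b/b\to+\infty$. Orthogonality gives $e_{+,1}e_{-,1}=-e_{+,2}e_{-,2}\ne0$. Hence, for $t>0$, we have $W^t_1W^t_2<0$ at all points of the cube in a fixed neighborhood of that corner.

We claim that $W^t$ has the required property for all small $t>0$. Otherwise there are sequences $0<t\to0$, $\eps\to0$, $k_\eps\to k$ and $\|\mu_\nu-1\|_\infty\to0$ such that $w_\nu=\mu_\nu W_\nu^t$ has a bound state $v_\eps$ at frequency $k_\eps$. Both entries of $W^0$ equal $W^{f_0}$. By Lemma~\ref{lem:compact} and uniqueness, we may assume that $\|v_\eps-f_0e_-\|_2\to0$.

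This convergence is uniform. Indeed, $e^{s\Delta_\eps}$ is a contraction on $\ell^\infty$, and by its symbol it maps $\ell^2$ to $\ell^\infty$ with norm at most $Cs^{-d/4}$. Hence
\[
 \|\varphi\|_\infty\le s\|\Delta_\eps\varphi\|_\infty+Cs^{-d/4}\|\varphi\|_2\qquad(s>0).
\]
Since $|\Delta_\eps v_\eps|\le C|v_\eps|$, a small fixed $s$ shows that $v_\eps$ and $\Delta_\eps v_\eps$ are uniformly bounded. The same inequality for $\varphi=v_\eps-f_0e_-$ then gives $\|v_\eps-f_0e_-\|_\infty\to0$.

From now on take the channels at frequency $k_\eps$; the vectors $e_\pm$ depend continuously on the frequency. Let $R$ be the largest element of $\eps\ZZ$ below $1$, and let $x^*=(R,\dots,R)$. By \eqref{Rellich}, $v_{\eps,+}$ vanishes wherever $|x|_\infty\ge R$. Since $d\ge2$, this includes $x^*$ and all its neighbors. The $+$ component of \eqref{Leps} at $x^*$ therefore reads
\[
 e_{+,1}e_{-,1}\bigl(w_1(x^*)-w_2(x^*)\bigr)\,v_{\eps,-}(x^*)=0 .
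\]
But $w_1(x^*)w_2(x^*)<0$, and $v_{\eps,-}(x^*)\to f_0(1,\dots,1)>0$. This is a contradiction.
\end{proof}

\appendix
\section{Calculations}\label{sec:calc}

We repeat the edge reduction of \cite{CS} and carry the expansion one order further. Consider a solution at frequency $k$ on an edge, with end values $f$ and $g$. Its outgoing flux at the first end is
\[
 \frac{\ell k\,(g-f\cos\eps k)}{\sin\eps k},\qquad\frac{\eps\ell k\,(g-f\cos k)}{\sin k},\qquad\eps\gamma\,(g-f\cos2k)
\]
for a stiff edge, a soft edge and a connecting edge, respectively. Put
\[
 b_1=1+\eps\sin\eps k\,\csc k,\qquad b_2=2\cos\eps k+\eps\sin\eps k\,\cot k .
\]
On a compound edge with end values $f,g$ and adjacent inner values $\hat f,\hat g$, the inner vertex conditions are $b_2\hat f-b_1\hat g=f$ and $b_2\hat g-b_1\hat f=g$. They are uniquely solvable for small $\eps$, since $b_2^2-b_1^2\to3$. Thus the values on the two lattices determine the solution on the graph, which lies in $L^2$ exactly when those values lie in $\ell^2$. The flux at the first end of the compound edge is $\eps^{-1}a_\eps(g-f)+\eps\beta_\eps f/(2d)$, where
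\[
 a_\eps=\frac{\eps\ell k}{\sin\eps k}\,\frac{b_1}{b_2^2-b_1^2},\qquad
 \beta_\eps=\frac{2d\ell k}{\eps\sin\eps k}\Bigl(\frac1{b_2-b_1}-\cos\eps k\Bigr).
\]
Summing the fluxes at a lattice vertex and dividing by $\eps$ gives \eqref{Leps}.

Both coefficients are even and analytic in $\eps$. With $t=k\tan(k/2)$, we have
\[
 b_2-b_1=1-\eps^2(k^2+t)+\eps^4\Bigl(\frac{k^4}{12}+\frac{k^2t}6\Bigr)+O(\eps^6),
\]
and hence
\[
 \frac1{b_2-b_1}-\cos\eps k=\eps^2\Bigl(\frac{3k^2}2+t\Bigr)+\eps^4\Bigl((k^2+t)^2-\frac{k^4}8-\frac{k^2t}6\Bigr)+O(\eps^6).
\]
Also $\eps k/\sin\eps k=1+\eps^2k^2/6+O(\eps^4)$ and $b_2^2-b_1^2=3+\eps^2(4k\cot k-4k^2-2k\csc k)+O(\eps^4)$. This proves \eqref{expansions}, with
\[
 a'=\ell\Bigl(\frac{k^2}2+\frac{5k\csc k-4k\cot k}9\Bigr),\qquad
 \beta'=2d\ell\Bigl((k^2+t)^2+\frac{k^4}8\Bigr)>0 .
\]

\end{document}
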